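\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title[Seeds that are not toric colorable]{Spheres with $n+8$ vertices and polytopal $3$-spheres whose two Buchstaber numbers differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Choi, Jang, and Vall\'ee enumerated the toric colorable seeds of Picard number at most~$4$ and found that they coincide with the $\Z_2^n$-colorable ones.
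We show that this coincidence fails for every Picard number $p\geq 8$, starting from an explicit PL~sphere with $78$ vertices.
We also construct a polytopal $3$-sphere with a mod~$2$ characteristic map and no integral one.
Hence the toric lifting problem for $(n-1)$-spheres has a positive answer exactly when $n\leq 3$.
The previously known counterexample has $n=90\cdot 41^{30}+26$.

For large $p$, the two classes of seeds differ whenever $4\leq n\leq 2^p-p^2$, which is almost the whole range in which they are nonempty, and they differ by at least $2^{2^p-3p^2}$ seeds in total.
No proof relies on a computer.
\end{abstract}
\maketitle

\section{Introduction}
This article compares two classification problems for piecewise linear (PL) spheres, one coming from torus actions and the other from their real analogues.

\subsection*{Buchstaber numbers and seeds}
Let $K$ be a pure $(n-1)$-dimensional simplicial complex with $m$ vertices, and write $\Z_2=\Z/2\Z$.
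Its \emph{Picard number} is $p=m-n$.
A \emph{characteristic map} over $K$ assigns vectors of $\Z^n$ to the vertices so that each facet receives a basis.
Replacing $\Z$ by $\Z_2$ defines a \emph{mod~$2$ characteristic map}.
The complex is \emph{toric colorable} if it has a characteristic map, and \emph{$\Z_2^n$-colorable} if it has a mod~$2$ one.
These conditions say that the Buchstaber number $s(K)$, respectively the real Buchstaber number $s_\R(K)$, attains the upper bound in $s(K)\leq s_\R(K)\leq p$.

The wedge operation preserves the Picard number and both kinds of colorability, so the classification reduces to \emph{seeds}, the PL~spheres that are not wedges.
Choi and Park~\cite{CP2} proved that a $\Z_2^n$-colorable seed with $p\geq3$ satisfies $n\leq 2^p-p-1$, and this bound is attained~\cite{CJ24}.
The main theorem of Choi, Jang, and Vall\'ee~\cite{CJV} lists these seeds for $p\leq4$.
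There are $1$, $1$, $3$, and $3153$ of them for $p=1,2,3,4$, and every one is toric colorable.
Thus a single table solves both classification problems.
Choi and Vall\'ee~\cite{CV} added the entry $(n,p)=(5,5)$, whose $198{,}846$ seeds are again all toric colorable.

Call a PL~sphere \emph{exceptional} if it is $\Z_2^n$-colorable but not toric colorable.
Let $\Delta(n,p)$ be the number of exceptional seeds of dimension $n-1$ and Picard number $p$, up to isomorphism.
It is the difference between the real table and the toric table.

\begin{problem}\label{problem}
For which $n$ and $p$ is $\Delta(n,p)=0$?
\end{problem}

\subsection*{The toric lifting problem}
L\"u asked whether every mod~$2$ characteristic map over a PL~sphere is the reduction of a characteristic map, see~\cite{CP1}.
This holds for $n\leq3$, for $p\leq4$ by~\cite{CJVlift}, and for $3$-spheres with at most $20$ vertices by Choi, Guan, Jang, and L\"u~\cite{CGJL}.
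For general complexes, the complex of independent subsets of $\Z_2^4$ is a counterexample~\cite{Ayz,Sun}.

Choi and Jang~\cite{CJ26} recently found the first exceptional sphere.
It is polytopal, and it does not even have a mod~$3$ characteristic map.
It has $n=90\cdot41^{30}+26$, and no bound on its Picard number is given.
That construction leaves open the case of $3$-spheres and the case of small Picard numbers.
Our main theorem addresses both.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item There is an exceptional seed with $78$ vertices and Picard number~$8$. Moreover, $\Delta(70,p)>0$ for every $p\geq8$.
\item Let $n\geq4$. For every sufficiently large $p$, there is a polytopal exceptional seed of dimension $n-1$ and Picard number $p$.
\item There is an absolute constant $p_0$ such that, for every $p\geq p_0$,
\[
\Delta(n,p)>0\quad\text{whenever}\quad 4\leq n\leq 2^p-p^2,
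\qquad\text{and}\qquad
\sum_n\Delta(n,p)\geq 2^{2^p-3p^2}.
\]
\end{enumerate}
\end{theorem}

The resulting state of Problem~\ref{problem} is as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
range & $\Delta(n,p)$ & reference\\ \midrule
$n\leq3$ & zero & well known, see Section~\ref{sec:application}\\
$p\leq4$ & zero & \cite{CJV}\\
$n=p=5$ & zero & \cite{CV}\\
$n=4$, $p\leq16$ & zero & \cite{CGJL}\\
$p\geq3$, $n\geq2^p-p$ & zero & \cite{CP2}\\
$p\geq8$, $n=70$ & positive & Theorem~\ref{thm:main}(1)\\
$p\geq p_0$, $4\leq n\leq2^p-p^2$ & positive & Theorem~\ref{thm:main}(3)\\
\bottomrule
\end{tabular}
\end{center}
The bound $n\geq4$ is optimal.
We do not know whether the bound $p\geq8$ is: the Picard numbers $5$, $6$, and $7$ remain open.
Polytopality is claimed only in Statement~(2).

The proof uses two constructions.
Section~\ref{sec:eight} builds spheres of small Picard number from shellable balls, in the manner of Bier spheres~\cite{BPSZ} and Murai's generalization~\cite{Murai}.
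Section~\ref{sec:three} follows the outline of~\cite{CJ26}: a finite obstruction indexed by $\Z_2^4$, a repetition of colors, and stellar subdivisions.
To fit this outline into a $4$-polytope, we need a different obstruction and a different polytope.

\subsection*{Application to small covers}
In Section~\ref{sec:application}, we deduce that there is a simple $n$-polytope supporting a small cover but no quasitoric manifold if and only if $n\geq4$.

\section{Preparation for the constructions}\label{sec:preparation}

\subsection{Dual characteristic maps}
A \emph{cofacet} is the complement of a facet in the vertex set.
We use the following standard form of Gale duality.

\begin{lemma}\label{lem:gale}
Let $R$ be $\Z$ or $\Z_2$, and consider a nonempty family of $n$-subsets of a set $V$ of size $n+p$.
There is a map $V\to R^n$ sending each member to a basis if and only if there is a map $V\to R^p$ sending the complement of each member to a basis.
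\end{lemma}
\begin{proof}
The first map gives a surjection $R^V\to R^n$, whose kernel $H$ is free of rank $p$.
A set $\sigma$ is sent to a basis exactly when $R^V=R^\sigma\oplus H$.
This means that the coordinate functions indexed by $V\setminus\sigma$ restrict to a basis of $H^*\cong R^p$.
The converse follows by symmetry.
\end{proof}

\subsection{Stellar subdivisions and seedness}
Stellar subdivisions preserve PL~spheres, and also polytopal spheres~\cite{ES}.
The next lemma is due to Choi and Jang~\cite[Lemma~2.5]{CJ26}; see also~\cite{BS}.
We include a short proof.

\begin{lemma}\label{lem:resolve}
Label the vertices of a polytopal $(n-1)$-sphere by nonzero vectors of $\Z_2^n$.
There is a $\Z_2^n$-colorable polytopal sphere that retains every facet whose labels form a basis.
\end{lemma}
\begin{proof}
Treat the standard basis vectors $e_1,\dots,e_n$ in turn.
While the labels of some facet span a subspace missing $e_j$, choose in this facet a minimal face $\tau$ with dependent labels.
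Subdivide at $\tau$ and label the new vertex $e_j$.
Each facet $\sigma\supseteq\tau$ is replaced by facets whose span is generated by that of $\sigma$ and by $e_j$.
So the number of facets whose span misses $e_j$ decreases, and all spans still contain $e_1,\dots,e_{j-1}$.
At the end, the labels of every facet span $\Z_2^n$.
A facet with independent labels is never subdivided.
\end{proof}

In a wedge, every facet contains at least one of the two new vertices.
A PL~sphere is therefore a seed if it satisfies the following condition:
\begin{equation}\label{eq:S}\tag{S}
\text{any two vertices lie in a common cofacet.}
\end{equation}
We call a facet \emph{spare} if the complex generated by all the other facets is not toric colorable.

\begin{lemma}\label{lem:stack}
Let $K$ be a $\Z_2^n$-colorable PL~sphere of dimension $n-1\geq1$ and Picard number $q$ with a spare facet.
Then $\Delta(n,p)>0$ for all $p\geq q+2n+3$, and for all $p\geq q$ if $K$ satisfies~\eqref{eq:S}.
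The exceptional seeds can be chosen polytopal if $K$ is polytopal.
\end{lemma}
\begin{proof}
Subdivide a spare facet $\sigma$, and give the new vertex $u$ the sum of the mod~$2$ vectors on $\sigma$.
The result is $\Z_2^n$-colorable and has Picard number $q+1$.
Its new facets are spare, so the operation can be repeated.

The operation preserves~\eqref{eq:S}.
Indeed, two old vertices missed by $\sigma$ are missed by the new facets.
For an old vertex $a$, choose $b\in\sigma\setminus\{a\}$; a facet of $K$ missing $a$ and $b$ survives and misses $a$ and $u$.

In general, write $\sigma=\{u_1,\dots,u_n\}$, and at step $i$ subdivide $\{u_i,\dots,u_{i+n-1}\}$ with a new vertex $u_{i+n}$.
The facet $\{u_i,\dots,u_{i+n}\}\setminus\{u_{i+1}\}$ is never subdivided.
For $i=1,\,n+2,\,2n+3$, these three facets are pairwise disjoint, which implies~\eqref{eq:S}.
\end{proof}

\section{Exceptional PL spheres of Picard number at least eight}\label{sec:eight}

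\subsection{A family of PL spheres}\label{sub:family}
Let $X_1,\dots,X_r$ be disjoint finite sets, called \emph{classes}, each of size at least two.
To each element $x$ of a class, attach a simplicial complex $\Gamma_x$ on $[k]=\{1,\dots,k\}$ containing all singletons.
A \emph{transversal} $\xi$ consists of one element from each class, and we put $\Gamma_\xi=\bigcap_{x\in\xi}\Gamma_x$.
We assume that some $\Gamma_\xi$ is not a cone.
Let
\[
V=\{v\}\cup\{y_i^0,y_i^1 : i\in[k]\}\cup X_1\cup\dots\cup X_r,
\]
and for $F\subseteq[k]$ let $y(F)=\{y_i^1:i\in F\}\cup\{y_i^0:i\notin F\}$.
Define a complex $K$ on $V$ by listing its cofacets.
For every transversal $\xi$ and every $F\in\Gamma_\xi$, they are
\begin{itemize}
\item[(a)] $y(F)\cup\xi\cup\{v\}$;
\item[(b)] $y(F)\cup\xi\cup\{y_i^1\}$, for each $i$ with $F\cup\{i\}\notin\Gamma_\xi$;
\item[(c)] $y(F)\cup\xi\cup\{x'\}$, for each $x'$ with $F\notin\Gamma_{x'}$.
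\end{itemize}

\begin{proposition}\label{prop:sphere}
The complex $K$ is a PL~sphere with vertex set $V$ and Picard number $p=k+r+1$.
It satisfies~\eqref{eq:S} if any two elements of the same class lie in a cofacet of type~\textup{(c)}.
\end{proposition}
\begin{proof}
Let $J$ be the join of the boundaries of the simplices on the sets $\{y_i^0,y_i^1\}$ and $X_j$.
The cofacets of this sphere are all the sets $y(F)\cup\xi$.
Let $B\subsetneq J$ be generated by the facets indexed by the pairs $(F,\xi)$ with $F\in\Gamma_\xi$.
Order these pairs by $|F|$, then by $F$ in any manner, and then lexicographically by $\xi$.

Suppose that $(F',\xi')$ precedes $(F,\xi)$.
If $F'\neq F$, choose $i\in F\setminus F'$ and replace $F$ by $F\setminus\{i\}$.
If $F'=F$, replace the first entry of $\xi$ that differs from $\xi'$ by the corresponding entry of $\xi'$.
In both cases we obtain an earlier facet of $B$.
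It meets the facet of $(F,\xi)$ in a ridge containing the intersection of the two given facets.
Hence the order is a shelling.
A shellable complex with each ridge in at most two facets, and some ridge in only one, is a PL~ball~\cite[Theorem~11.4]{Bj}.
Thus $B$ is a PL~ball.

The complements in $V\setminus\{v\}$ of the boundary ridges of $B$ are the sets (b) and (c).
So $K=B\cup(v*\partial B)$ is a PL~sphere.
Every element of $V\setminus\{v\}$ is missed by a cofacet (a) with $|F|\leq1$, and is therefore a vertex.

The cofacets (a) with $|F|\leq1$ cover all pairs of vertices, except pairs in one class and pairs of the forms $\{y_i^1,y_j^1\}$ and $\{y_i^0,y_i^1\}$.
The pair $\{y_i^1,y_j^1\}$ lies in a cofacet (a) with $F=\{i,j\}$ or in a cofacet (b) with $F=\{j\}$.
The pair $\{y_i^0,y_i^1\}$ lies in a cofacet (b), since some $\Gamma_\xi$ is not a cone with apex $i$.
\end{proof}

Let $e_0,\dots,e_k,h_1,\dots,h_r$ be a basis of $\Z_2^p$, and let $E_j$ be the span of $e_0,\dots,e_k,h_1,\dots,h_j$.
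We will use maps $\mu\colon V\to\Z_2^p$ with
\begin{equation}\label{eq:mu}
\mu(v)=e_0,\qquad \mu(y_i^0)=e_i,\qquad \mu(y_i^1)=e_i+e_0,\qquad \mu(X_j)\subseteq h_j+E_{j-1}.
\end{equation}
By triangularity, $\mu$ sends the cofacets (a) and (b) to bases.
It sends a cofacet (c) with $x'\in X_j$ to a basis if some linear form on $E_j$ vanishes on $\mu(y(F)\cup\xi)\cap E_j$ but not on $\mu(x')$.
For $F\subseteq[k]$, define a linear form $g_F$ on $E_0$ by $g_F(e_0)=1$ and, for $i\geq1$, by $g_F(e_i)=1$ exactly when $i\in F$.
It vanishes on $\mu(y(F))$.

\subsection{A seed with $78$ vertices}\label{sub:78}
Let $\cT$ be the set of the twenty $3$-subsets of $[6]$.
Identifying subsets with their indicator vectors, $\cT$ spans $\Z_2^6$.
Take $k=6$, $r=1$, and the single class $X=\{x_T:T\subseteq[6]\}\cup\{x_*\}$, with
\begin{align*}
\Gamma_{x_T}&=\{F:|F|\leq2\}\cup\{F\in\cT:|F\cap T|\text{ is even}\},\\
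\Gamma_{x_*}&=\{F:|F|\leq2\}\setminus\{\{1,2\}\}.
\end{align*}
Denote the resulting sphere by $K_8$.
It has $1+12+65=78$ vertices and Picard number~$8$, so $n=70$.
The $65$ complexes $\Gamma_x$ are distinct, and hence $K_8$ satisfies~\eqref{eq:S}.

\begin{proposition}\label{prop:mod2}
The seed $K_8$ is $\Z_2^{70}$-colorable.
\end{proposition}
\begin{proof}
Put $z=e_0+e_1+\dots+e_6$, and complete~\eqref{eq:mu} by
\begin{equation}\label{eq:core}
\mu(x_T)=h_1+\sum_{i\in T}e_i+|T\cap\{1,2\}|\,z,\qquad \mu(x_*)=h_1+e_0.
\end{equation}
Extend $g_F$ by $g_F(h_1)=0$.
Then $g_F(\mu(x_*))=1$ and $g_F(z)=|F|+1$.
So $g_F(\mu(x_T))$ equals $|F\cap T|$ for $F\in\cT$, and equals $0$ for $F=\{1,2\}$.
Only these sets $F$ occur in cofacets (c), and for them $F\in\Gamma_x$ if and only if $g_F(\mu(x))=0$.
Thus every cofacet is sent to a basis, and Lemma~\ref{lem:gale} applies.
\end{proof}

\subsection{Failure of toric colorability}
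For a perfect matching $M$ of $[6]$, let $Q_M\subseteq\cT$ consist of the eight triples meeting every pair of $M$.
It is a $3$-dimensional affine subspace of $\Z_2^6$.

\begin{lemma}\label{lem:matching}
For every function $c\colon\cT\to\Z_2$, there is a perfect matching $M$ such that $c$ agrees with an affine function on at least seven points of $Q_M$.
\end{lemma}
\begin{proof}
The $16$ affine functions on $Q_M$ have even sum and pairwise differ in at least four points.
Changing one value produces $128$ distinct functions, hence all functions with odd sum.
We may therefore assume that $c$ has even sum on every $Q_M$.

Identify an edge $ab$ of the complete graph on $[5]$ with the pair formed by $F=\{a,b,6\}$ and its complement $F^c$, and put $d(ab)=c(F)+c(F^c)$.
The sets $Q_M$ correspond to the fifteen $4$-cycles, so $d$ has even sum on each $4$-cycle.
Then $d$ has the same sum on all triangles.
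Up to an additive constant, $d$ is thus the indicator of the cut determined by some $S\subseteq[5]$ with $|S|\leq2$.
If $|S|=2$, write $S=\{i,j\}$.
Otherwise, choose $i\in[5]$ with $S\subseteq\{i\}$, and let $j=6$.
In both cases, $c(F)+c(F^c)$ has a constant value $\delta$ on the triples containing exactly one of $i$ and $j$.

On these triples, the function $c'(F)=c(F)+\delta\,|F\cap\{i\}|$ is invariant under complementation.
Those containing $i$ correspond to the edges of the complete graph on $[6]\setminus\{i,j\}$.
The three matchings containing $\{i,j\}$ give the three $4$-cycles of this graph, which cover each edge twice.
For one of these matchings $M$, the function $c'$ therefore has even sum on the affine plane $\{F\in Q_M:i\in F\}$, so it is affine there.
Complementation is a translation of $Q_M$ exchanging this plane with the parallel one.
Hence $c'$ is affine on $Q_M$, and so is $c$.
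\end{proof}

\begin{proposition}\label{prop:nolift}
No map $\nu\colon V\to\Z^8$ sends all the cofacets of $K_8$ of types \textup{(a)} and \textup{(c)} to bases.
\end{proposition}
\begin{proof}
Suppose that $\nu$ exists.
We evaluate linear forms on $\Z^8$ and $\Z_2^8$ at vertices by means of $\nu$.
For $F\in\cT\cup\{\{1,2\}\}$, let $\chi_F\colon X\to\Z_2$ be the indicator of the condition $F\notin\Gamma_x$.
We call its two fibers the \emph{sides} of $F$; both are nonempty.
By (c), any two elements on opposite sides give a basis of the rank two lattice $\Lambda_F=\Z^8/\langle\nu(y(F))\rangle$.

\smallskip\noindent\emph{Step 1: the reduction modulo $2$.}
Let $W$ be the space of restrictions to $X$ of linear forms on $\Z_2^8$.
By (a), the nonzero form $\omega$ vanishing on $y(\emptyset)\cup\{v\}$ equals $1$ on $X$.
The two sides of $F$ have disjoint images among the three nonzero vectors of $\Lambda_F/2\Lambda_F$, so one of these images is a single vector.
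The nonzero form vanishing on that vector restricts to $\chi_F$ or $\chi_F+1$.
Thus $W$ contains $1$ and every $\chi_F$.

On the elements $x_T$, the functions $1$ and $\chi_F$, $F\in\cT$, span the $7$-dimensional space of affine functions of $T$.
The function $\chi_{\{1,2\}}$ is the indicator of $x_*$.
Since $\dim W\leq8$, these functions span $W$ and $\dim W=8$.
Consequently:
\begin{itemize}
\item[(i)] a linear form on $\Z_2^8$ is determined by its values on $X$;
\item[(ii)] its value at $x_T$ is an affine function of $T\in\Z_2^6$.
\end{itemize}
The nonzero form vanishing on $y(\{i\})\cup\{v\}$ also equals $1$ on $X$, so it is $\omega$ by (i).
Hence $\omega$ vanishes on all the vertices $y_i^0$ and $y_i^1$.

\smallskip\noindent\emph{Step 2: forms with values $0$ and $\pm1$.}
Let $F\in\cT$.
The image of $X$ in $\Lambda_F/2\Lambda_F$ lies in the two-element set $\{\omega=1\}$, so each side has a single image.
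Choose a basis of $\Lambda_F$ with one element from each side.
The elements of the two sides then have coordinates $(\pm1,2\alpha)$ and $(2\beta,\pm1)$, respectively.
The determinant condition $\pm1-4\alpha\beta=\pm1$ gives $\alpha\beta=0$ for every such pair.
So either all the $\alpha$ vanish or all the $\beta$ vanish.
One of the two coordinates is therefore a linear form $w_F$ on $\Z^8$ such that, for some $c(F)\in\Z_2$,
\begin{equation}\label{eq:w}
w_F(x)\in\{0,\pm1\}\quad\text{and}\quad w_F(x)\equiv\chi_F(x)+c(F)\pmod2\qquad(x\in X).
\end{equation}

\smallskip\noindent\emph{Step 3: relations modulo $4$.}
Take $M$ from Lemma~\ref{lem:matching}.
Parametrize $Q_M$ affinely as $\{F_a:a\in\Z_2^3\}$, so that $c(F_a)$ agrees with an affine function for $a\neq0$.
Write $w_a=w_{F_a}$, and view the seven nonzero $a$ as the points of the Fano plane.
The indicator vectors of $F_0$ and of the three pairs of $M$ are linearly independent.
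Hence, as $T$ varies, $a\mapsto w_a(x_T)\bmod2$ runs through the restrictions of all affine functions on $\Z_2^3$.

Let $C$ be the complement of a line of the Fano plane; it is an affine plane of $\Z_2^3$.
By~\eqref{eq:w}, the form $\sum_{a\in C}w_a$ is even on $X$, including $x_*$.
By (i), it equals $2u$ for an integral form $u$.
The four affine equations $w_a(x_T)\equiv0\pmod 2$, $a\in C$, have a common solution $T$.
At every solution, \eqref{eq:w} gives $w_a(x_T)=0$ for $a\in C$, and so $u(x_T)=0$.
By (ii), the function $u(x_T)\bmod2$ is affine, so it is a linear combination of these four equations.
That is, $u(x_T)\equiv\sum_{a\in C'}w_a(x_T)\pmod2$ for some $C'\subseteq C$ and all $T$.
With $s_C(a)=-1$ on $C'$ and $s_C(a)=1$ on $C\setminus C'$, we obtain
\begin{equation}\label{eq:four}
\sum_{a\in C}s_C(a)\,w_a(x_T)\equiv0\pmod4\qquad\text{for all }T.
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
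What remains is the non-orientability of the Fano matroid~\cite{BLV}, which we check directly.
The indicator of a line $L$ is the restriction of an affine function.
So there is an element $x^L$ among the $x_T$ with $w_a(x^L)=\pm1$ for $a\in L$, and $w_a(x^L)=0$ at the other four points.
If $C\cap L=\{a,a'\}$, then~\eqref{eq:four} gives
\begin{equation}\label{eq:sign}
s_C(a)\,s_C(a')\,w_a(x^L)\,w_{a'}(x^L)=-1.
\end{equation}
Number the points by $\Z/7\Z$ so that the lines are $L_d=d+\{1,2,4\}$, with complements $C_d=d+\{0,3,5,6\}$.
Consider the $21$ pairs $(C_b,L_d)$ with $d-b\in\{1,2,4\}$.
For fixed $b$, the intersections $C_b\cap L_d$ are the three $2$-subsets of $b+\{3,5,6\}$.
For fixed $d$, they are the three $2$-subsets of $L_d$.
In the product of the $21$ equations~\eqref{eq:sign}, every factor on the left thus occurs twice.
This yields $1=-1$.
\end{proof}

By Lemma~\ref{lem:gale}, we have proved the following.

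\begin{theorem}\label{thm:eight}
The sphere $K_8$ is an exceptional seed satisfying~\eqref{eq:S}.
The complement of any cofacet of type \textup{(b)} is a spare facet.
\end{theorem}

\subsection{Large Picard numbers}
We now add classes that may use nearly all the vectors of $\Z_2^p$.

\begin{theorem}\label{thm:large}
There is $p_1$ such that the following holds for $p\geq p_1$.
For every $n$ with $p+62\leq n\leq2^p-p^2$, there is an exceptional $(n-1)$-sphere of Picard number $p$ that satisfies~\eqref{eq:S} and has a spare facet.
Moreover, $\sum_n\Delta(n,p)\geq2^{2^p-3p^2}$.
\end{theorem}
\begin{proof}
Let $\ell\geq3$ be minimal with $\binom{2\ell}{\ell}-\ell\geq p$, and put $k=2\ell+6$ and $r=p-k-1$.
Then $2^k=O(p\sqrt{\log p})$, and $r\geq2$ for large $p$.
Fix $D\subseteq\{7,\dots,k\}$ of size $\ell-1$.
Let $\cA'$ consist of $D$ and of the $\ell$-subsets of $\{7,\dots,k\}$ not containing $D$.
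Then $|\cA'|=\binom{2\ell}{\ell}-\ell\geq p$, and $\cA=\cT\cup\cA'$ is an antichain.

The forms $g_F$, $F\in\cA$, span $E_0^*$.
Indeed, suppose that they all vanish on $\sum_{i=0}^k\beta_ie_i$.
For distinct $i,j\geq7$, choose an $(\ell-1)$-subset $S$ of $\{7,\dots,k\}$ avoiding $D\cup\{i,j\}$.
Comparing $S\cup\{i\}$ with $S\cup\{j\}$ shows that $\beta_7,\dots,\beta_k$ have a common value $\beta$.
Then $\beta_0=\ell\beta=(\ell-1)\beta$, so $\beta=\beta_0=0$.
As $\cT$ spans $\Z_2^6$, the remaining coefficients vanish too.

Choose $k+1$ members of $\cA$ whose forms are a basis of $E_0^*$, and $r$ further members $F_1,\dots,F_r$ in $\cA'$.
Extend each $g_F$ to $\Z_2^p$ by setting $g_F(h_j)=1$ exactly when $F=F_j$.
The extended forms span the dual of $\Z_2^p$.

Let $X_1=X$, with $\mu$ as in~\eqref{eq:core}.
For $j\geq2$, let $X_j$ be any subset of $h_j+E_{j-1}$ containing $h_j$ and $h_j+e_0$, with $\mu$ the inclusion.
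Let $\Gamma_x$ consist of all proper subsets of members of $\cA$, together with those $F\in\cA$ for which $g_F(\mu(x))=0$.
As before, we remove the maximal face $\{1,2\}$ from $\Gamma_{x_*}$.
Each $\Gamma_\xi$ is disconnected, hence not a cone.
Let $K$ be the sphere of Proposition~\ref{prop:sphere}.

\smallskip\noindent\emph{Colorability and seedness.}
The map $\mu$ sends every cofacet (c) to a basis: use $g_F$ for $F\in\cA$, and the form on $E_1$ from Proposition~\ref{prop:mod2} for $F=\{1,2\}$.
So $K$ is $\Z_2^n$-colorable.
Every $\mu(X_j)$, including $\mu(X_1)$, contains $h_j$ and $h_j+e_0$.
Therefore
\begin{equation}\label{eq:in}
\text{for each $F\in\cA$, every class has an element $x$ with $F\in\Gamma_x$.}
\end{equation}
Two elements of the same class have distinct images under $\mu$, so some $g_F$ with $F\in\cA$ separates them.
By~\eqref{eq:in}, they lie in a cofacet (c).
Thus $K$ satisfies~\eqref{eq:S}.

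\smallskip\noindent\emph{A spare facet.}
The set $\Omega=\{y_7^0,\dots,y_k^0,h_2,\dots,h_r\}$ has $p-8$ elements.
Adding $\Omega$ to a cofacet of $K_8$ of type (a) or (c) gives a cofacet of $K$ of the same type.
If a map $V\to\Z^p$ sent all these to bases, its quotient by the span of the image of $\Omega$ would contradict Proposition~\ref{prop:nolift}.
So the complement of any cofacet (b) is spare.

\smallskip\noindent\emph{Counting.}
The sum $|X_2|+\dots+|X_r|$ can be any integer from $2(r-1)$ to $2^p-2^{k+2}$.
Hence $n$ takes every value from $p+62$ to $2^p-2^{k+2}+2k+66-p$, and the latter is at least $2^p-p^2$ for large $p$.
For large $p$, there are also at least $2^{2^p-p^2}$ choices of $(X_2,\dots,X_r)$.

Each choice can be recovered from the abstract complex $K$ once the vertices $v$, $y_i^0$, $y_i^1$ and the transversal $\xi_0=\{x_\emptyset,h_2,\dots,h_r\}$ are marked.
Indeed, the class of $x$ is determined by the entry of $\xi_0$ that $x$ can replace in the cofacet $y(\emptyset)\cup\xi_0\cup\{v\}$.
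By~\eqref{eq:in}, for $F\in\cA$ we have $g_F(\mu(x))=0$ exactly when some cofacet contains $y(F)\cup\{v,x\}$.
These values determine $\mu(x)$.
There are at most $2p$ marks and fewer than $2^p$ vertices, so each isomorphism class arises from at most $2^{2p^2}$ choices.
\end{proof}

\section{Exceptional polytopal spheres of dimension three}\label{sec:three}

\subsection{An obstruction modulo $8$}
Let $\cV=\Z_2^4\setminus\{0\}$.
A \emph{line} is the set of nonzero vectors of a $2$-dimensional subspace; there are $35$ lines.
The obstruction in~\cite[Lemma~2.1]{CJ26} concerns two families of mod~$3$ vectors, both indexed by $\cV$.
We replace the second family by unrelated pairs of vectors, one pair for each line.
We work over $R=\Z/8\Z$, as does the computer test in~\cite{CGJL}.

\begin{lemma}\label{lem:obstruction}
There are no map $\varphi\colon\cV\to R^4$ and vectors $b_\ell,b'_\ell\in R^4$, indexed by the lines, such that
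\[
\det(\varphi(x),\varphi(y),b_\ell,b'_\ell)=\pm1\quad\text{whenever $x$, $y$, and $\ell$ span $\Z_2^4$.}
\]
\end{lemma}
\begin{proof}
Suppose that they exist, and let $\bar\varphi$ be the mod~$2$ reduction of $\varphi$.
Any two distinct points of $\cV$ have a complementary line, so $\bar\varphi$ permutes $\cV$.
The twelve points outside $\ell$ are sent outside the line spanned by the reductions of $b_\ell$ and $b'_\ell$, so $\ell$ is sent onto that line.
Thus $\bar\varphi$ is linear.
After applying a matrix of $\mathrm{SL}(4,\Z)$, we may assume that $\bar\varphi$ is the identity.

Below, $f$ and $g$ denote nonzero linear forms on $\Z_2^4$.
For $f\neq g$, the set $Q_{f,g}=\{x:f(x)=0,\ g(x)=1\}$ consists of four vectors with sum zero.
Put
\[
\rho(f,g)=\tfrac12\det\varphi(Q_{f,g})\bmod2.
\]

\smallskip\noindent\emph{Step 1: there are vectors $a_f\in\ker f$ with $\rho(f,g)=g(a_f)$.}
Lift $f$ to a form $\tilde f$ on $R^4$, and put $h(x)=\frac12\tilde f(\varphi(x))\bmod2$ for $x\in\cV\cap\ker f$.
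Write $\sum_{x\in Q_{f,g}}\varphi(x)=2\delta$, and replace one column of the determinant by this sum.
The other three columns reduce to a basis of $\ker f$, so
\[
\rho(f,g)=f(\delta\bmod 2)=\sum_{x\in Q_{f,g}}h(x)=\sum_{x\in\cV\cap\ker f}h(x)g(x).
\]
Take $a_f=\sum_{x\in\cV\cap\ker f}h(x)\,x$.

\smallskip\noindent\emph{Step 2: we have $g(a_f)f(a_g)=0$.}
Let $f\neq g$, and let $\ell$ be the line on which both vanish.
Choose $x_0\in Q_{f,g}$ and $y_0\in Q_{g,f}$, and use the basis $\varphi(x_0),\varphi(y_0),b_\ell,b'_\ell$.
For $x\in Q_{f,g}$ and $y\in Q_{g,f}$, the first two coordinates of $\varphi(x)$ and $\varphi(y)$ have the forms $(\pm1,2\alpha_x)$ and $(2\beta_y,\pm1)$.
The equation $\pm1-4\alpha_x\beta_y=\pm1$ in $R$ makes $\alpha_x\beta_y$ even.
So all the $\alpha_x$ are even, or all the $\beta_y$ are.
In the first case, a row of the matrix $\varphi(Q_{f,g})$ is divisible by $4$, and $\rho(f,g)=0$.
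In the second case, $\rho(g,f)=0$.

\smallskip\noindent\emph{Step 3: for every $y\in\cV$, we have $\sum_{f:f(y)=0}a_f=y$.}
For any lift of the seven nonzero vectors of $\Z_2^3$ to $(\Z/4\Z)^3$, the determinants of the seven lines sum to $2$.
This holds for the $\{0,1\}$-lift, where only the line $\{110,101,011\}$ contributes.
Adding $2z$ to one vector does not change the sum, because the equations of the three lines through a point add up to zero.

Now fix $g$ with $g(y)=1$.
The seven other points of $\{g=1\}$ map bijectively to the nonzero vectors of $\Z_2^4/\langle y\rangle$.
The lines of this quotient correspond to the sets $Q_{f,g}\setminus\{y\}$ with $f(y)=0$.
The preceding observation, applied modulo $\varphi(y)$, gives $\sum_{f(y)=0}g(a_f)=1=g(y)$.
The forms $g$ with $g(y)=1$ span the dual space, and the claim follows.

\smallskip\noindent\emph{Step 4: counting.}
Put $a=\sum_fa_f$.
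Step~3 gives $\sum_ff(y)a_f=a+y$ for $y\in\cV$.
Summing over the three points of a line shows that $a=0$.
Hence every $g$ satisfies
\begin{equation}\label{eq:identity}
\sum_fg(a_f)=0\qquad\text{and}\qquad\sum_fg(a_f)\,f=g.
\end{equation}
In particular, the set $S=\{f:a_f\neq0\}$ is nonempty.
For $f,g\in S$, draw an arc $g\to f$ if $g(a_f)=1$.
There are no loops by Step~1, and no opposite arcs by Step~2.
By~\eqref{eq:identity}, each $g\in S$ has a positive even number of out-neighbors, and their sum is $g$.
If there were only two, say $f$ and $f'$, then $g=f+f'$ would give $f'(a_f)=f(a_{f'})=1$, contrary to Step~2.
Thus $4|S|\leq\binom{|S|}{2}$, and $|S|\geq9$.

On the other hand, for $f\in S$, the eight forms $g$ with $g(a_f)=1$ determine four lines $\{f,g,f+g\}$ in the dual space.
By Step~2, no line arises from two different elements of $S$.
Hence $4|S|\leq35$, a contradiction.
\end{proof}

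\subsection{Construction of the polytope}
We first make fifteen points move in the plane so that every pair is, at some moment, an edge of their lower convex hull.

\begin{lemma}\label{lem:quadratic}
There are real polynomials $q_1,\dots,q_{15}$ of degree at most~$2$ with the following property.
For all $a<b$ in $[15]$, there are a positive integer $t_{ab}$ and an affine function $L\colon\R\to\R$ such that $q_c(t_{ab})\geq L(c)$ for all $c\in[15]$, with equality exactly when $c\in\{a,b\}$.
\end{lemma}
\begin{proof}
Let $M=10^5$ and $q_c(t)=M^{-c}(t-c)^2$.
For $t\in[a,a+\frac12]$, put $L(c)=(b+1-c)\,q_b(t)$.
Then $L(b)=q_b(t)>0$, and $L(c)\leq0<q_c(t)$ for $c>b$.
For $c<b$ with $|t-c|\geq\frac12$, we have
\[
L(c)\leq15^3M^{-b}<\tfrac14M^{1-b}\leq q_c(t).
\]
This applies to every $c<b$ other than $a$, and to $c=a$ when $t=a+\frac12$.
At $t=a$, we have $q_a(t)=0<L(a)$.
So $q_a(t)=L(a)$ for some intermediate $t$.

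The condition that the line through $(a,q_a(t))$ and $(b,q_b(t))$ passes strictly below the other points $(c,q_c(t))$ is open in $t$.
We may therefore choose all the $t_{ab}$ positive and rational, and then rescale the variable to make them integers.
\end{proof}

We will attach one copy of these fifteen points to each long arithmetic progression in an interval.
Attaching structures to all scaled copies of a pattern is a known device in geometric coloring problems; see, for instance,~\cite{Davies}.

\begin{theorem}\label{thm:three}
There is a $\Z_2^4$-colorable polytopal $3$-sphere with a spare facet.
In particular, it is exceptional.
\end{theorem}
\begin{proof}
Let $D\geq2$ be an integer at least as large as every $t_{ab}$.
By van der Waerden's theorem~\cite{vdW}, there is $N$ such that every coloring of $[N]$ with $8^{280}$ colors has a monochromatic progression $P=\{u+d,\dots,u+Dd\}$ with $d\geq1$.
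To the $D$-term progressions $P\subseteq[N]$, assign distinct unit vectors $\theta_P\in\R^2$, and let $\theta_P^\perp$ be a unit vector orthogonal to $\theta_P$.
In the $5$-dimensional space $\R[t]_{\leq2}\oplus\R^2$, put
\[
A_{P,c}=\Bigl(1+t^2+\varepsilon^2q_c\bigl(\tfrac{t-u}{d}\bigr),\ \theta_P+\varepsilon c\,\theta_P^\perp\Bigr)\quad(c\in[15]),
\qquad
B_s=\bigl((t-s)^2,\,0\bigr)\quad(s\in\R).
\]

\smallskip\noindent\emph{Supporting forms.}
Fix $P$ and $a<b$.
Let $i=u+t_{ab}d\in P$, and let $L(c)=L_0+L_1c$ be as in Lemma~\ref{lem:quadratic}.
Define a linear form by
\[
\Phi(q,w)=q(i)-\langle\eta,w\rangle,\qquad \eta=(1+i^2+\varepsilon^2L_0)\,\theta_P+\varepsilon L_1\theta_P^\perp.
\]
Then $\Phi(A_{P,c})=\varepsilon^2(q_c(t_{ab})-L(c))$.
For $P'\neq P$, the value $\Phi(A_{P',c})$ tends to $(1+i^2)(1-\langle\theta_P,\theta_{P'}\rangle)>0$ as $\varepsilon\to0$.
Fix $\varepsilon>0$ so small that, for every choice of $P,a,b$, the form $\Phi$ is positive on all the vectors $A_{P',c}$ except $A_{P,a}$ and $A_{P,b}$, where it vanishes.
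We also require every $A_{P,c}$ to have a positive coefficient of $t^2$.

Let $0<\delta<\frac12$.
For each integer $j\in[N]$, choose $70$ distinct real numbers within distance $\delta$ of $j$.
Group them into $35$ consecutive pairs $s(j,\ell)<s'(j,\ell)$, indexed by the lines $\ell$.
Our configuration consists of all the $A_{P,c}$ and of the $B_s$ for these $70N$ numbers.

For $P,a,b,i$ as above and a line $\ell$, write $s=s(i,\ell)$ and $s'=s'(i,\ell)$, and modify $\Phi$ as follows.
For $q=\alpha t^2+\beta t+\gamma$, replace $q(i)$ by $\alpha ss'+\beta(s+s')/2+\gamma$.
Then replace $\eta$ by the vector for which the form again vanishes on $A_{P,a}$ and $A_{P,b}$.
It exists and is unique, since their $\R^2$-components are independent.
The modified form tends to $\Phi$ as $\delta\to0$.
So, for small $\delta$, it stays positive on the other vectors $A_{P',c}$.
Its value on $B_\tau$ is $(\tau-s)(\tau-s')$, which is positive for every chosen number $\tau$ other than $s$ and $s'$.
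Thus it is nonnegative on the configuration, and vanishes exactly on the four independent vectors
\begin{equation}\label{eq:facet}
A_{P,a},\quad A_{P,b},\quad B_{s(i,\ell)},\quad B_{s'(i,\ell)}\qquad(i=u+t_{ab}d).
\end{equation}
There are finitely many choices of $P,a,b,\ell$, so one $\delta$ serves for all.

\smallskip\noindent\emph{The sphere.}
Scale every vector so that its coefficient of $t^2$ is $1$.
The convex hull is then a $4$-polytope having each set~\eqref{eq:facet} as a facet.
A small generic perturbation makes it simplicial and keeps these facets.
Identify $[15]$ with $\cV$, label $A_{P,c}$ by $c$, and label $B_{s(j,\ell)},B_{s'(j,\ell)}$ by two distinct points of $\ell$.
Call a facet~\eqref{eq:facet} \emph{marked} if $a$, $b$, and $\ell$ span $\Z_2^4$.
Lemma~\ref{lem:resolve} gives a $\Z_2^4$-colorable polytopal sphere $K$ containing all the marked facets.

Suppose that $\lambda$ assigns vectors of $\Z^4$ to the vertices of the marked facets, and sends each marked facet to a basis.
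Extend $\lambda$ by zero to the rest of the configuration.
Color $j\in[N]$ by the list of the $70$ vectors $\lambda(B_{s(j,\ell)})$, $\lambda(B_{s'(j,\ell)})$ modulo~$8$.
There are at most $8^{280}$ colors, so some progression $P$ is monochromatic.
Let $(b_\ell,b'_\ell)_\ell$ be its color, and put $\varphi(c)=\lambda(A_{P,c})\bmod8$.
These data contradict Lemma~\ref{lem:obstruction}.

Every unmarked facet of $K$ is therefore spare.
One exists, because the first three vertices in~\eqref{eq:facet} of a marked facet lie in no other marked facet.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement~(1) follows from Theorem~\ref{thm:eight} and Lemma~\ref{lem:stack}.

Let $K$ be an exceptional polytopal sphere.
Its suspension is polytopal, and it receives a mod~$2$ characteristic map when both poles are given a new basis vector.
A characteristic map on the star of one pole would induce one over $K$, by taking the quotient by the vector of that pole.
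So every facet containing the other pole is spare.
Statement~(2) now follows from Theorem~\ref{thm:three}, by taking $n-4$ suspensions and applying Lemma~\ref{lem:stack}.

For Statement~(3), Theorem~\ref{thm:large} gives the bound on the sum and the range $p+62\leq n\leq2^p-p^2$.
If $p_1+62\leq n<p+62$, apply Theorem~\ref{thm:large} with Picard number $n-62$, and then Lemma~\ref{lem:stack}.
The finitely many values $4\leq n<p_1+62$ are covered by Statement~(2) once $p_0$ is large enough.
\end{proof}

\section{Application to small covers and the toric lifting problem}\label{sec:application}
Let $K$ be the boundary complex of the polar of a simple polytope.
By Davis and Januszkiewicz~\cite{DJ}, the polytope is the orbit space of a small cover exactly when $K$ is $\Z_2^n$-colorable, and of a quasitoric manifold exactly when $K$ is toric colorable.

\begin{corollary}
For a positive integer $n$, the following statements are equivalent.
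\begin{enumerate}
\item Every mod~$2$ characteristic map over an $(n-1)$-dimensional PL~sphere lifts to a characteristic map.
\item Every simple $n$-polytope supporting a small cover supports a quasitoric manifold.
\item We have $n\leq3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement~(1) implies~(2), and (2) implies~(3) by Theorem~\ref{thm:main}(2).
A square $\{0,1\}$-matrix of order at most $3$ has determinant of absolute value at most $2$.
So, for $n\leq3$, the $\{0,1\}$-lift of a mod~$2$ characteristic map is a characteristic map.
\end{proof}

Since every mod~$2$ characteristic map over a PL~sphere with $p\leq4$ lifts~\cite{CJVlift}, Theorem~\ref{thm:main}(1) also gives the following.

\begin{corollary}
The least Picard number of a PL~sphere for which the toric lifting problem has a negative answer is $5$, $6$, $7$, or $8$.
The same holds for the least Picard number of an exceptional PL~sphere.
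\end{corollary}

\begin{thebibliography}{99}
\bibitem{Ayz} A.~Ayzenberg, \emph{Buchstaber invariant, minimal non-simplices and related}, Osaka J. Math. \textbf{53} (2016).
\bibitem{BS} Dj.~Barali\'c and R.~\v{S}krekovski, \emph{Upper bound $2^n-1$ for chromatic number of orbit polytope of a small cover is attained for every $n\geq4$}, arXiv:2611.31219.
\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995.
\bibitem{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand, and G.~M. Ziegler, \emph{Bier spheres and posets}, Discrete Comput. Geom. \textbf{34} (2005).
\bibitem{BLV} R.~G. Bland and M.~Las Vergnas, \emph{Orientability of matroids}, J. Combin. Theory Ser. B \textbf{24} (1978).
\bibitem{CGJL} S.~Choi, Y.~Guan, H.~Jang, and Z.~L\"u, \emph{On the toric lifting properties for simplicial $3$-spheres}, arXiv:2607.18706.
\bibitem{CJ24} S.~Choi and H.~Jang, \emph{Stellar subdivisions, wedges and Buchstaber numbers}, arXiv:2407.12400.
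\bibitem{CJ26} S.~Choi and H.~Jang, \emph{A finite-geometric obstruction and a polytopal separation of Buchstaber invariants}, arXiv:2610.07631.
\bibitem{CJV} S.~Choi, H.~Jang, and M.~Vall\'ee, \emph{The characterization of $(n-1)$-spheres with $n+4$ vertices having maximal Buchstaber number}, arXiv:2301.00806.
\bibitem{CJVlift} S.~Choi, H.~Jang, and M.~Vall\'ee, \emph{Toric wedge induced seeds and toric lifting property}, J. Lond. Math. Soc. (2025).
\bibitem{CP1} S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries}, Tohoku Math. J. \textbf{68} (2016).
\bibitem{CP2} S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. \textbf{69} (2017).
\bibitem{CV} S.~Choi and M.~Vall\'ee, \emph{Enumerating toric-colorable seeds of Picard number five via binary matroids}, arXiv:2606.29309.
\bibitem{Davies} J.~Davies, \emph{Box and segment intersection graphs with large girth and chromatic number}, Adv. Comb. (2021).
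\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991).
\bibitem{ES} G.~Ewald and G.~C. Shephard, \emph{Stellar subdivisions of boundary complexes of convex polytopes}, Math. Ann. \textbf{210} (1974).
\bibitem{Murai} S.~Murai, \emph{Spheres arising from multicomplexes}, J. Combin. Theory Ser. A \textbf{118} (2011).
\bibitem{Sun} Y.~Sun, \emph{Buchstaber invariants of universal complexes}, Chinese Ann. Math. Ser. B \textbf{38} (2017).
\bibitem{vdW} B.~L. van der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. \textbf{15} (1927).
\end{thebibliography}
\end{document}
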